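\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}
\newtheorem{rem}[tm]{Remark}

\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\her}{\mathcal{H}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\exit}{\mathrm{ex}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\ins}{\trianglelefteq}
\newcommand{\pins}{\triangleleft}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\sub}{\subseteq}

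\title{Full normalization for transfinite stacks\\ without dropdown sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Schlutzenberg and Steel that a normal iteration strategy with minimal inflation condensation extends to a strategy for transfinite stacks, with full normalization. Each node of the normalized tree is labelled by one ordinal and one sequence of extenders. The verification rests on the monotonicity of fine ultrapowers and on a single identity between sequences of extenders. It needs neither dropdown sequences nor the theory of tree embeddings.
\end{abstract}

\section{Introduction}

Normalization turns a stack of normal iteration trees on a premouse $M$ into one normal tree on $M$. In the form developed by Steel \cite{steel} and Schlutzenberg \cite{stacks}, the last model of the stack is embedded into that of the normal tree. \emph{Full} normalization, whose possibility was discovered by Steel, makes the two models equal. For transfinite stacks it is provided by the following result, \cite[Theorem 1.1]{fullnorm}, which is credited there to work of Schlutzenberg and Steel. Our purpose is to give a simpler proof of it.

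\begin{tm}\label{tm:main}
Let $\Omega$ be an uncountable regular cardinal, $m\leq\om$, and $M$ an $m$-standard premouse. Every $(m,\Omega+1)$-strategy $\Sigma$ for $M$ with minimal inflation condensation gives rise to an optimal-$(m,\Omega,\Omega+1)^*$-strategy $\Sigma^*$ for $M$ with the following properties.
\begin{enumerate}
\item $\Sigma\sub\Sigma^*$.
\item Let $\vec\Tt=\langle\Tt_\alpha\rangle_{\alpha<\lambda}$, where $\lambda<\Omega$, be a stack via $\Sigma^*$ which has a last model. Then some $m$-maximal tree $\Xx$ on $M$ of successor length satisfies:
\begin{enumerate}
\item $\Xx\rest(\Omega+1)$ is via $\Sigma$;
\item $\lh(\Xx)<\Omega$ if every $\Tt_\alpha$ has length ${<\Omega}$;
\item $\vec\Tt$ and $\Xx$ have the same last model and the same last degree;
\item $b^{\vec\Tt}$ drops in model or degree iff $b^\Xx$ does;
\item if they do not drop, then $i^{\vec\Tt}_{0\infty}=i^\Xx_{0\infty}$.
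\end{enumerate}
\item $\Sigma^*$ is $\Delta_1(\{\Sigma\})$, uniformly in $\Sigma$.
\item If $\card(M)<\Omega$, then $\Sigma^*\rest\her_\Omega$ is $\Delta_1^{\her_\Omega}(\Sigma\rest\her_\Omega)$, uniformly in $\Sigma$.
\end{enumerate}
\end{tm}

The game has $\Omega$ rounds. \emph{Optimal} means that each round starts from the model and degree reached so far, and the star means that player II wins outright if some round reaches length $\Omega+1$. The hypotheses on $M$ and $\Sigma$ are recalled in \S\ref{sec:mono} and \S\ref{sec:cond}. In \cite{fullnorm}, clause 2(d) is worded ``in model (degree)'', and what is proved is the clause above. For drops in model alone, Remark \ref{rem:drops} proves one implication and gives a counterexample to the other.

The proof in \cite{fullnorm} builds on the theory of tree embeddings and inflations in \cite{stacks}, and the extension to long extenders in \cite{long} follows the same route. Siskind and Steel \cite{ss} prove full normalization for mouse pairs, where a strategy for stacks is given in advance, using weak tree embeddings and meta-iteration trees.

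We use the same strategy $\Sigma^*$ as Schlutzenberg. Inflations, their sequences of inflationary extenders, the factor tree, and the use of a minimal comparison at limit stages all come from \cite{stacks,fullnorm}. Lemma \ref{lem:mono} is essentially Steel's (see \cite[\S2.2]{fullnorm}), and Lemma \ref{lem:exchange} is a known calculation (\cite[\S3]{inherit}, \cite[\S2.3]{fullnorm}). We prove both. What we simplify is the verification, in four respects.
\begin{enumerate}[label=--]
\item In \cite{fullnorm}, the whole dropdown sequence of each exit extender is carried along the inflated tree, with an embedding for each of its terms. We only need that ultrapowers preserve the order of initial segments. A drop is identified when it occurs, by bounding one projectum (Lemma \ref{lem:models}). Of the two condensation properties in \emph{$m$-standard}, only one is used.
\item The labels that describe an inflation can be defined for any two trees. Being an inflation then amounts to two conditions on them (Definition \ref{dfn:inflation}).
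\item We let arbitrary sequences of extenders act on arbitrary premice. One identity (Lemma \ref{lem:square}) then computes the models of an inflation and gives transitivity. It replaces the standard tree embeddings, the $\circledast$-product and most of the commutativity analysis of \cite{fullnorm}.
\item The branches of the factor tree are read directly from the labels. Continuity at a limit of rounds becomes a short induction on ordinals (Lemma \ref{lem:limit}).
\end{enumerate}
No result of \cite{stacks} or \cite{fullnorm} is assumed.

The fine structure is in \S\ref{sec:fs}, and inflations are treated in \S\ref{sec:inf}. One round of the game is handled in \S\ref{sec:factor}, and limits of rounds in \S\ref{sec:stacks}. The theorem is deduced in \S\ref{sec:main}.

\subsection{Notation and background}

We work in $\mathsf{ZF}$. Premice are as in \cite{fullnorm}: pure extender or strategy premice, MS- or $\lambda$-indexed, possibly with superstrong extenders, and with MS fine structure. Suprema of pointwise images are strict. Each extender $E$ is the active extender of a premouse $\exit(E)$ of height $\lh(E)$. We write $\nu(E)$ for the maximum of the natural length of $E$ and the largest cardinal of $\exit(E)$; this is $\widetilde\nu(E)$ in \cite{fullnorm}. Put $\nu(P)=\nu(F^P)$ for active $P$, and $\nu(P)=\OR^P$ for passive $P$.

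A \emph{level} is a pair $a=(P,k)$, where $k<\om$ and $P$ is a $k$-sound premouse. Set $(P,k)<(R,l)$ iff $P\pins R$, or $P=R$ and $k<l$. The \emph{reduct} of $a$ is the $k$th reduct of $P$, an amenable structure of height $\rho(a)=\rho_k^P$. For $k=0$ it is $P$ itself, squashed if $P$ is MS type 3. A level is determined by its degree and its reduct, and we often identify it with the reduct. Let
\[ o(a)=\min(\rho(a),\nu(P)). \]
A \emph{cut} of $a$ is either $\rho(a)$ or a smaller infinite cardinal of $P$. For a cut $\theta$, let $a|\theta$ be the passive premouse $P||\theta$. An extender $E$ with critical point $\kappa$ \emph{applies} to $a$ if
\[ \kappa<o(a)\quad\text{and}\quad P||\kappa^{+P}=\exit(E)||\kappa^{+\exit(E)}. \]
We say that $a$ \emph{lies over} $E$ if $\lh(E)$ is a cut of $a$, $a|\lh(E)=\exit(E)||\lh(E)$, and $\nu(E)\leq o(a)$.

A \emph{tree} on $(P,k)$ is a $k$-maximal iteration tree on $P$. A \emph{drop} is a drop in model or degree. For a tree $\Tt$ let
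\[ t_\alpha=(M_\alpha,\deg(\alpha)),\qquad q_\alpha=(\exit(E_\alpha),0),\qquad \nu_\alpha=\nu(E_\alpha),\qquad \delta_\alpha=\bigcup_{\beta<\alpha}\nu_\beta, \]
with a superscript $\Tt$ when needed. At the last node, denoted $\infty$, we put $q_\infty=t_\infty$. For $\alpha\leq_\Tt\beta$, let $e_{\alpha\beta}$ list the extenders used on the branch from $\alpha$ to $\beta$.

We use basic fine structure freely (\cite{fsit,outline,zeman}, with the conventions of \cite[\S1.1]{inherit}), in particular the following facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Suppose $E$ applies to $a=(P,k)$ and $\Ult_k(P,E)$ is wellfounded. Then $aE=(\Ult_k(P,E),k)$ is a level, the ultrapower map $i$ is a $k$-embedding, and the reduct of $aE$ is the $\Sigma_0$-ultrapower of the reduct of $a$. Reducts also commute with direct limits. We have $o(aE)=\sup i``o(a)$.\footnote{If $o(a)<\rho(a)$, then $k=0$, $P$ is active, and $\nu(P)$ is either a successor ordinal or a regular cardinal of $P$ above $\crit(E)$. So $i$ is continuous at $\nu(P)$.}
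\item\label{F2} If $a\leq c\leq b$ and $E$ applies to $a$ and $b$, then $E$ applies to $c$. If $\rho_{k+1}^P\leq\crit(E)$, then $E$ does not apply both to $(P,k)$ and to a larger level.
\item\label{F3} In a tree, the $\lh(E_\alpha)$ are nondecreasing and the $\nu_\alpha$ are strictly increasing. The predecessor $\chi$ of $\alpha+1$ is determined by $\delta_\chi\leq\crit(E_\alpha)<\nu_\chi$. The extender $E_\alpha$ applies to $q_\chi$, and $t_{\alpha+1}=t^*_{\alpha+1}E_\alpha$, where $t^*_{\alpha+1}=(R,k)$ is the largest level ${\leq t_\chi}$ to which $E_\alpha$ applies. The tree drops at $\alpha+1$ iff $t^*_{\alpha+1}<t_\chi$. In that case $R$ is $(k+1)$-sound and $\rho^R_{k+1}\leq\crit(E_\alpha)$.
\item\label{F4} By coherence, $aE$ lies over $E$. In a tree, every level between $q_\alpha$ and $t_\alpha$ lies over all $E_\beta$ with $\beta<\alpha$. So does every level obtained by applying the extenders of $e_{\chi\alpha}$ in turn to some level, where $\chi<_\Tt\alpha$.
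\end{enumerate}

\section{Fine structural preliminaries}\label{sec:fs}

\subsection{Words}

\begin{dfn}
A \emph{word} is a sequence $w=\langle E_\iota\rangle_{\iota<\eta}$ of extenders. Concatenation is written as juxtaposition. Starting from the reduct $A_0$ of a level $a$, form $A_{\iota+1}=\Ult_0(A_\iota,E_\iota)$, and take direct limits at limit stages. Write $aw=A_\eta$, and let $i^a_w$ or $i_w$ be the resulting map.

For $\mu\leq\rho(a)$, say that $w$ \emph{acts on $a$ below $\mu$} if for each $\iota$, with $\kappa=\crit(E_\iota)$, the structures $A_\iota$ and $\exit(E_\iota)$ have the same $\kappa^+$ and agree below it, and $\kappa\leq i_{w\upharpoonright\iota}(\gamma)$ for some $\gamma<\mu$. Say that $w$ \emph{applies} to $a$ if it acts on $a$ below $o(a)$.

Write $u\sim_a v$ if either neither word applies to $a$, or both apply and there is an isomorphism from $au$ to $av$ which commutes with $i_u$ and $i_v$.
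\end{dfn}

We allow $aw$ to be illfounded, and take wellfounded parts to be transitive. Suppose $w$ applies to $a$ and $aw$ is a level, of the same degree as $a$. Then the intermediate structures embed into it, so they are levels too, and by \ref{F1} each extender of $w$ applies to the level just reached. A branch segment $(\alpha,\beta]_\Tt$ has no drop iff $e_{\alpha\beta}$ applies to $t_\alpha$. Note also that $u\sim_a v$ implies $uw\sim_a vw$.

A cofinal $\Sigma_0$-embedding $\pi$ of a reduct is \emph{$\delta$-generated} if every element of its target has the form $\pi(g)(s)$ with $s\in[\delta]^{<\om}$.

\begin{lem}\label{lem:local}\
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\theta$ be a cut of $a$ and of $b$, with $a|\theta=b|\theta=K$. Let $w$ act on $a$ below $\mu\leq\theta$. Then $w$ acts on $b$ below $\mu$, the maps $i^a_w$ and $i^b_w$ agree on $K$, and $\sup i_w``\theta$ is a cut of both results, below which they agree. Every element of $bw$ has the form $i^b_w(g)(s)$, with $s\in[i_w(\gamma)]^{<\om}$ for some $\gamma<\mu$.
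\item Let $\pi_0,\pi_1$ be $\delta$-generated embeddings of one reduct, and suppose that $\pi_0(x)\cap[\delta]^{<\om}=\pi_1(x)\cap[\delta]^{<\om}$ for all $x$. Then the targets are isomorphic, by a map commuting with $\pi_0,\pi_1$. This holds in particular if $\pi_0,\pi_1$ agree below a cut which they map cofinally into $\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $\kappa<\theta$ and $x\in K$. By acceptability, $K$ contains all subsets of $[\kappa]^n\times x$ that lie in either reduct. So in an ultrapower with critical point $\kappa$, the elements and the subsets of the image of $x$ are represented in $K$. This proves the assertions for one extender, and they pass through compositions and direct limits.

(b) The isomorphism is $\pi_0(g)(s)\mapsto\pi_1(g)(s)$.
\end{proof}

\subsection{Monotonicity}\label{sec:mono}

\begin{dfn}
A level $a$ is \emph{condensing} if the following holds whenever $(S,r+1)\leq a$. Let $P$ be $(r+1)$-sound, with $\rho^P_{r+1}$ a cardinal of $S$. Suppose there is a $\Sigma_0$-elementary, non-cofinal map from the $r$th reduct of $P$ to that of $S$, which is the identity on $\rho_{r+1}^P$ and sends $p^P_{r+1}$ to $p^S_{r+1}$. Then $P\pins S$.
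\end{dfn}

Such a map extends to a $\vec p_{r+1}$-preserving $r$-lifting embedding of $P$ into $S$. For $m<\om$, the definition of \emph{$m$-standard} \cite[Definition 2.1]{fullnorm} requires $m$-soundness, the property above for those embeddings, and a further property of proper segments, called sub-condensation, which we do not need. So $(M,m)$ is condensing.

Being $\om$-standard means being $m$-standard for all $m<\om$, and then $(\mathcal J(M),0)$ is condensing. As in \cite[\S2.1]{fullnorm}, degree $\om$ trees and strategies on $M$ are identified with degree $0$ trees and strategies on $\mathcal J(M)$. So we assume from now on that $m<\om$.

\begin{lem}\label{lem:pres}
If $a$ is condensing, $w$ applies to $a$, and $aw$ is a level, then $aw$ is condensing. Hence so are all levels ${\leq t_\alpha}$ in a tree on $(M,m)$.
\end{lem}
\begin{proof}
We compute the complexity of the property, as in \cite[\S2]{inherit}. Let $A$ be the $r$th reduct of $S$. The range of a map as in the definition is the $\Sigma_1$-hull of $\rho\cup p_{r+1}^S$ in a proper initial segment of $A$, where $\rho=\rho_{r+1}^P$. So the property for $(S,r+1)$ says that for each such segment and each $\rho$, either $\rho$ is not a cardinal, or the hull does not code a premouse of the required kind, or the hull is isomorphic to the $r$th reduct of a proper segment of $S$ belonging to $A$. This is $\Pi_2$ over $A$ in the parameter $p^S_{r+1}$. It is therefore preserved by $k$-embeddings for $k>r$.

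The statement that all proper segments have these first order properties is $\Pi_1$, so it is also preserved. For a type 3 premouse $S$ this covers the segments in the squash. The others are segments of $\Ult(S|\kappa^{+S},F^S)$, where $\kappa=\crit(F^S)$, and that model inherits the statement from $S|\kappa^{+S}$.
\end{proof}

\begin{lem}[Monotonicity]\label{lem:mono}
Let $b$ be condensing and $a<b$. If $w$ applies to both $a$ and $b$, and $bw$ is a level, then $aw$ is a level and $aw<bw$.
\end{lem}
\begin{proof}
We use induction on $b$. It suffices to find $c$ with $a\leq c<b$ such that the lemma holds for the pair $c,b$ and all words. For then, if an initial segment $u$ of $w$ applies to $c$, we have $au\leq cu<bu$, so the next extender of $w$ applies to $cu$ by \ref{F2}. Thus $w$ applies to $c$, and $aw\leq cw<bw$.

Let $b=(S,n)$. We choose $c=(R,r)$ as follows. If $n>0$, let $c=(S,n-1)$. If $n=0$, then $a=(P,k)$ with $P\pins S$. Take $R$ with $P\ins R\pins S$ and $\rho_\om^R$ least, so that $\rho^R_\om$ is a cardinal of $S$. Take $r>k$ with $\rho_r^R=\rho_\om^R$. In both cases $R$ is $(r+1)$-sound, and $\rho=\rho^R_{r+1}$ is a cut of $b$ and of $c$. It equals $\rho(b)$ if $n>0$, and $\rho(c)$ if $n=0$.

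Let $w$ apply to $c$ and $b$, with $bw=(S',n)$ and ultrapower map $i:S\to S'$. Put $j=i^c_w$ and $\rho'=\sup i``\rho$. Since $w$ acts below $\rho$ on one of $b,c$, Lemma \ref{lem:local}(a) applies with $\theta=\mu=\rho$. Let $R^+=S'$ if $n>0$, and $R^+=i(R)$ if $n=0$. We show that $cw$ is a level $(R',r)$ with $R'\ins R^+$, which gives $cw<bw$.\footnote{Suppose $n=0$, $S$ is type 3 and $R$ is not in its squash. Then $\rho=\nu(S)$. To define $i(R)$, extend $i$ by the Shift Lemma to a map $\Ult(S|\kappa^+,F^S)\to\Ult(S'|i(\kappa)^+,F^{S'})$, where $\kappa=\crit(F^S)$. The proper segments of the target are condensing, as in Lemma \ref{lem:pres}. Since $R'\ins R^+$ projects to $\rho'=\nu(S')$, coherence again gives $R'\pins S'$.}

By \L o\'s's theorem,
\[ \pi(j(g)(s))=i(g)(s)\qquad(s\in[\rho']^{<\om}) \]
defines a $\Sigma_0$-elementary map from $cw$ into the $r$th reduct of $R^+$, which is the identity on $\rho'$. It extends to an embedding of the fine ultrapower of $R$ into $R^+$. So that ultrapower $R'$ is wellfounded. Its reduct is $\Sigma_1$-generated by $\rho'\cup p$, where $p=j(p^R_{r+1})$, and $\pi(p)=p_{r+1}^{R^+}$.

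Suppose $\pi$ is cofinal. If $n>0$, then $\pi$ is onto, because it is $\Sigma_1$-elementary and $R^+$ is $(r+1)$-sound with projectum $\rho'$. If $n=0$, then $\pi$ is onto because $cw$ has height $\rho'$. Either way $R'=R^+$.

Suppose $\pi$ is not cofinal. Then $\rho'$ is a cardinal of $R^+$. A bounded subset of $\rho'$ which is boldface $\Sigma_1$ over $cw$ is definable over a proper initial segment of the reduct of $R^+$. So it belongs to $R^+||\rho'=R'||\rho'$. Hence $\rho_{r+1}^{R'}=\rho'$. The $j$-images of the solidity witnesses for $p^R_{r+1}$ are generalized witnesses for $p$. A solid generating parameter is the standard one (see \cite[\S1.12]{zeman}), so $R'$ is $(r+1)$-sound and $p=p^{R'}_{r+1}$. By Lemma \ref{lem:pres}, $(R^+,r+1)$ is condensing, and so $R'\pins R^+$.
\end{proof}

\subsection{Exchanging an extender with a word}

\begin{lem}\label{lem:exchange}
Let $E$ have critical point $\kappa$. Suppose $uv$ applies to $q=(\exit(E),0)$, with result $(\exit(E'),0)$. Suppose that $u$ acts below $\kappa+1$, and that all critical points in $v$ exceed $\kappa'=i^q_u(\kappa)$. If $E$ applies to $c$ and $cE$ is a level, then $Euv$ and $uE'$ apply to $c$, and $Euv\sim_c uE'$.
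\end{lem}
\begin{proof}
Let $\sigma=i^q_{uv}$ and $\delta=\nu(E')=\sup\sigma``\nu(E)$. We use Lemma \ref{lem:local}(a) twice. With the cut $\kappa^+$, it shows that $u$ applies to $c$, that $i^c_u$ agrees with $\sigma$ on subsets of $[\kappa]^{<\om}$, and that $E'$ applies to $cu$. With the cut $\rho(q)$, it shows that $uv$ acts on $cE$ below $\nu(E)$, with a map extending $\sigma$.

So both words apply to $c$. Their maps are $\delta$-generated, since $\sigma$ sends the generators of $E$ into $\delta$, and the generators of $u$ lie below $\kappa'=\crit(E')$. Both maps send $\kappa$ to at least $\delta$. So by Lemma \ref{lem:local}(b) it is enough to compare them on sets $x\sub[\kappa]^{<\om}$. For $\gamma<\nu(E)$, preservation of the extender predicate gives
\[ \sigma\big(i_E(x)\cap[\gamma+1]^{<\om}\big)=i_{E'}(\sigma(x))\cap[\sigma(\gamma)+1]^{<\om}. \]
Taking the union over $\gamma$, we get $i^c_{Euv}(x)\cap[\delta]^{<\om}=i^c_{uE'}(x)\cap[\delta]^{<\om}$.
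\end{proof}

\section{Minimal inflation}\label{sec:inf}

Throughout this section, $\Tt$ and $\Xx$ are trees on $(M,m)$, and $\lh(\Tt)=\tau+1$.

\subsection{Labels}

\begin{dfn}\label{dfn:labels}
By recursion we attach to each node $\xi$ of $\Xx$ a set $H_\xi\sub\xi+1$, its \emph{history}, and we class each node other than the last as \emph{copying} or \emph{inflationary}. Let $H_0=\{0\}$, let $H_\lambda=\{\lambda\}\cup\bigcup_{\xi<_\Xx\lambda}H_\xi$ for limit $\lambda$, and let
\[ H_{\eps+1}=\{\eps+1\}\cup
\begin{cases} H_\eps&\text{if $\eps$ is copying,}\\ H_{\pred^\Xx(\eps+1)}&\text{if $\eps$ is inflationary.}\end{cases} \]
The \emph{labels} of $\xi$ are the following ordinal and word:
\begin{align*}
f(\xi)&=\text{the ordertype of }\{\eps\mid\eps+1\in H_\xi\text{ and $\eps$ is copying}\},\\
w_\xi&=\langle E^\Xx_\eps\mid\eps+1\in H_\xi\text{ and $\eps$ is inflationary}\rangle.
\end{align*}
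Put $\xi\in C$ iff $f(\xi)\leq\tau$ and $w_\xi$ applies to $q^\Tt_{f(\xi)}$. In that case the \emph{lift} at $\xi$ is
\[ \ell_\xi=q^\Tt_{f(\xi)}w_\xi, \]
and $\sigma_\xi$ is the corresponding map. Finally, a node $\xi$ other than the last is copying iff $\xi\in C$, $f(\xi)<\tau$ and $q^\Xx_\xi=\ell_\xi$.
\end{dfn}

Thus a copying step adds $1$ to $f$ and keeps the word. An inflationary step takes the labels of its predecessor and appends its extender to the word. In the next lemma, the \emph{sets below $\nu_\beta$} are the ordinals ${<\nu_\beta}$ and the elements of $\exit(E_\beta)||\gamma$ for $\gamma<\nu_\beta$.

\begin{lem}\label{lem:hist}
Let $\xi$ be a node of $\Xx$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $H_\xi$ is a closed set containing $[0,\xi]_\Xx$, and $f(\xi)\leq\tau$. Let $\zeta\in H_\xi$. Then $H_\zeta=H_\xi\cap(\zeta+1)$, so $w_\xi=w_\zeta v$ for some $v$. The extenders of $w_\zeta$ have $\nu\leq\delta^\Xx_\zeta$, and those of $v$ have critical point ${\geq\delta^\Xx_\zeta}$. If $\xi\in C$ then $\zeta\in C$.
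\item Let $\eps$ be copying, $\eps+1\in H_\xi$ and $\beta=f(\eps)$. Let $c$ lie over $E^\Tt_\beta$. Then $w_\eps$ acts on $c$ below $\nu^\Tt_\beta$. If $w_\xi$ applies to $c$, then $i^c_{w_\xi}$ agrees with $\sigma_\eps$ on the sets below $\nu^\Tt_\beta$. In particular it maps $\nu_\beta^\Tt$ cofinally into $\nu^\Xx_\eps$.
\item Let $\xi$ be copying, $\alpha=f(\xi)$ and $\zeta=\pred^\Xx(\xi+1)$. Then $\zeta\in H_\xi$ and $f(\zeta)=\pred^\Tt(\alpha+1)$. If $E^\Tt_\alpha$ applies to $c$ and $cE^\Tt_\alpha$ is a level, then $E^\Tt_\alpha w_\xi\sim_c w_\zeta E^\Xx_\xi$, and both words apply to $c$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $\xi$. Part (a) is immediate from the recursion and from (c) at earlier nodes. For its last sentence, note that either $\xi$ or a copying node in $H_\xi$ has the same $f$-value as $\zeta$, and a word extending $w_\zeta$.

For (b), apply Lemma \ref{lem:local}(a) to $q^\Tt_\beta$, $c$ and $w_\eps$. The rest of $w_\xi$ has critical points ${\geq\nu^\Xx_\eps}$, and $\nu^\Xx_\eps=\sup\sigma_\eps``\nu^\Tt_\beta$ by \ref{F1}.

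For (c), let $\kappa=\crit(E^\Tt_\alpha)$ and $\kappa'=\sigma_\xi(\kappa)=\crit(E^\Xx_\xi)$. Define $\zeta$ instead as the largest member of $H_\xi$ with $\delta^\Xx_\zeta\leq\kappa'$, and write $w_\xi=w_\zeta v$. We claim that $\kappa'<\nu^\Xx_\zeta$, and that all critical points in $v$ exceed $\kappa'$.

This is clear if $\zeta=\xi$. Otherwise let $\eps+1$ be the next member of $H_\xi$. Then $\kappa'<\nu^\Xx_\eps$, and the critical points in $w_\xi$ after $w_{\eps+1}$ are at least $\nu^\Xx_\eps$. If $\eps$ is copying, then $\eps=\zeta$ and we are done. If not, then $\zeta=\pred^\Xx(\eps+1)$ and $v$ begins with $E^\Xx_\eps$. Since $\kappa'$ is in the range of $\sigma_\xi$ and the later maps fix it, it is in the range of the ultrapower map by $E^\Xx_\eps$. That range omits $[\crit(E^\Xx_\eps),\nu^\Xx_\eps)$. So $\kappa'<\crit(E^\Xx_\eps)<\nu^\Xx_\zeta$, proving the claim.

It follows that $\zeta=\pred^\Xx(\xi+1)$ and that $w_\zeta$ sends $\kappa$ to $\kappa'$. The critical points in $w_\zeta$ increase and are less than $\kappa'$, so $w_\zeta$ acts below $\kappa+1$. Lemma \ref{lem:exchange} now gives the equivalence. Finally, for copying $\eps$ with $\eps+1\in H_\xi$, part (b) gives
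\[ \eps+1\leq\zeta\iff\nu^\Xx_\eps\leq\kappa'\iff\nu^\Tt_{f(\eps)}\leq\kappa\iff f(\eps)<\pred^\Tt(\alpha+1). \]
Hence $f(\zeta)=\pred^\Tt(\alpha+1)$.
\end{proof}

By (a), both labels are monotone and continuous along branches. Also $w_\xi$ does not move its own generators, so its maps are $\delta^\Xx_\xi$-generated.

Call $\xi$ \emph{fresh} if $f(\zeta)<f(\xi)$ for all $\zeta<_\Xx\xi$. The fresh nodes are $0$, the successors of copying nodes, and the limits whose branch contains cofinally many such successors. At a fresh $\xi$, the word $w_\xi$ is the union of the $w_\eps$ with $\eps$ copying and $\eps+1\leq_\Xx\xi$. So (b) yields:
\begin{equation}\label{eq:fresh}
\text{if $\xi$ is fresh and $c$ lies over $E^\Tt_\beta$ for all $\beta<f(\xi)$, then $w_\xi$ applies to $c$.}
\end{equation}
The \emph{root} of a node $\xi$ is the largest fresh $\gamma\leq_\Xx\xi$. We have $H_\xi=H_\gamma\cup[\gamma,\xi]_\Xx$, $f(\xi)=f(\gamma)$ and $w_\xi=w_\gamma e^\Xx_{\gamma\xi}$.

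\subsection{The models of an inflation}

\begin{dfn}\label{dfn:inflation}
$\Xx$ is an \emph{inflation} of $\Tt$ if:
\begin{enumerate}[label=(I\arabic*)]
\item\label{I1} $q^\Xx_\xi\leq\ell_\xi$ whenever $\xi\in C$ and $\xi+1<\lh(\Xx)$;
\item\label{I2} $f(\xi)\leq_\Tt f(\lambda)$ whenever $\xi<_\Xx\lambda$ and $\lambda$ is a limit.
\end{enumerate}
\end{dfn}

In an inflation, $f$ maps $[0,\xi]_\Xx$ onto $[0,f(\xi)]_\Tt$. This follows by induction from Lemma \ref{lem:hist}(c) and \ref{I2}. The next lemma extends the exchange of Lemma \ref{lem:exchange} from one extender to a branch. Its level $c$ need not occur in either tree.

\begin{lem}[Branch identity]\label{lem:square}
Let $\Xx$ be an inflation of $\Tt$, let $\zeta\leq_\Xx\xi$, and let $e=e^\Tt_{f(\zeta)f(\xi)}$. If $e$ applies to $c$ and $ce$ is a level, then
\[ e\,w_\xi\ \sim_c\ w_\zeta\,e^\Xx_{\zeta\xi}. \]
\end{lem}
\begin{proof}
We use induction on $\xi$, for all $\zeta$ and $c$. Let $\gamma$ be the root of $\xi$. If $\gamma\leq\zeta$, the two words are equal. If $\zeta<\gamma<\xi$, append $e^\Xx_{\gamma\xi}$ to the identity for $\gamma$. So assume that $\xi$ is fresh and $\zeta<\xi$. For $\eta\in[\zeta,\xi]_\Xx$ put $d_\eta=ce^\Tt_{f(\zeta)f(\eta)}$.

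If $\xi$ is a successor, with predecessor $\eta$, apply Lemma \ref{lem:hist}(c) to $d_\eta$, and then use the identity for $\eta$.

Let $\xi$ be a limit. Let $\eta=\eps+1$ range over the fresh successors in $(\zeta,\xi)_\Xx$. By \eqref{eq:fresh}, $w_\eta$ applies to $d_\eta$. By induction the result is $cw_\zeta e^\Xx_{\zeta\eta}$, and the maps $i^{d_\eta}_{w_\eta}$ commute with the maps along the two branches. So $w_\zeta e^\Xx_{\zeta\xi}$ applies to $c$, and in the limit we get
\[ \pi:d_\xi\to cw_\zeta e^\Xx_{\zeta\xi}\quad\text{with}\quad \pi\circ i^c_e=i^c_{w_\zeta e^\Xx_{\zeta\xi}}. \]
This composition is $\delta^\Xx_\xi$-generated, and hence so is $\pi$. By \eqref{eq:fresh}, $w_\xi$ applies to $d_\xi$, and its map is $\delta^\Xx_\xi$-generated too.

Both maps agree with $\sigma_\eps$ on the sets below $\nu^\Tt_{f(\eps)}$. This is by Lemma \ref{lem:hist}(b), and because the two branches have critical points at least $\nu^\Tt_{f(\eps)}$ and $\nu^\Xx_\eps$ after $f(\eta)$ and $\eta$. So the maps agree on $d_\xi|\delta^\Tt_{f(\xi)}$, and send its height cofinally into $\delta^\Xx_\xi$. Now apply Lemma \ref{lem:local}(b).
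\end{proof}

\begin{lem}\label{lem:models}
Let $\Xx$ be an inflation of $\Tt$. Let $\xi$ be a node with root $\gamma$, and let $\alpha=f(\xi)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $w_\xi$ applies to $t^\Tt_\alpha$ iff $(\gamma,\xi]_\Xx$ does not drop, and then $t^\Xx_\xi=t^\Tt_\alpha w_\xi$.
\item If $q^\Tt_\alpha\leq c\leq t^\Tt_\alpha$ and $w_\xi$ applies to $c$, then $\xi\in C$ and $\ell_\xi\leq cw_\xi\leq t^\Xx_\xi$.
\item If $\xi$ is copying and $\zeta=\pred^\Xx(\xi+1)$, then $t^{*\Xx}_{\xi+1}=t^{*\Tt}_{\alpha+1}w_\zeta$.
\item If $\xi\in C$, then $\lh(E^\Xx_\eps)\leq\rho(\ell_\xi)$ for all $\eps<\xi$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $\xi$.

(a) Since $w_\xi=w_\gamma e^\Xx_{\gamma\xi}$, we may assume that $\xi$ is fresh and nonzero. If $\xi=\eps+1$, use (c) at $\eps$ and Lemma \ref{lem:hist}(c). If $\xi$ is a limit, take a fresh $\zeta<_\Xx\xi$ such that $(f(\zeta),\alpha]_\Tt$ does not drop. By \eqref{eq:fresh} and Lemma \ref{lem:square} for $c=t^\Tt_{f(\zeta)}$, we have $t^\Tt_\alpha w_\xi=t^\Xx_\zeta e^\Xx_{\zeta\xi}=t^\Xx_\xi$.

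(b) By (a) and monotonicity, $cw_\gamma\leq t^\Xx_\gamma$. Divide $e^\Xx_{\gamma\xi}$ into finitely many pieces, starting a new piece at each drop. The first extender $E^\Xx_\eps$ of a piece applies to the current image of $c$, so that image is ${\leq t^{*\Xx}_{\eps+1}}$. Monotonicity carries this inequality to the end of the piece. Hence $cw_\xi\leq t^\Xx_\xi$.

We have $\gamma\in C$ by \eqref{eq:fresh}. Consider a step $\eps+1\in(\gamma,\xi]_\Xx$ with predecessor $\zeta$. By induction and \ref{I1}, $q^\Xx_\zeta\leq\ell_\zeta\leq cw_\zeta$. Since $E^\Xx_\eps$ applies to the outer two levels, it applies to $\ell_\zeta$. So $\xi\in C$, and $\ell_\xi\leq cw_\xi$ by monotonicity.

(c) Let $c=t^{*\Tt}_{\alpha+1}=(R,k)$. By Lemma \ref{lem:hist}(c) and part (b), $cw_\zeta=(R',k)$ is a level ${\leq t^\Xx_\zeta}$ to which $E^\Xx_\xi$ applies. We must see that it is the largest one. If $c=t^\Tt_{f(\zeta)}$, this follows from (a). Otherwise let $\kappa=\crit(E^\Tt_\alpha)$ and $\kappa'=\crit(E^\Xx_\xi)$. By \ref{F3}, the reduct of $c$ is $\Sigma_1$-generated by $\kappa$ and a parameter. The map $i^c_{w_\zeta}$ sends $\kappa$ to $\kappa'$, and it is $\kappa'$-generated because $\delta^\Xx_\zeta\leq\kappa'$. So $\rho_{k+1}^{R'}\leq\kappa'$, and \ref{F2} applies.

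(d) We may assume $\eps+1\leq_\Xx\xi$. Let $d=q^\Tt_\alpha w_{\eps+1}$. It embeds into $\ell_\xi$, so it suffices to show $\lh(E^\Xx_\eps)\leq\rho(d)$. If $\eps$ is inflationary, then $w_{\eps+1}$ ends with $E^\Xx_\eps$, so $d$ lies over $E^\Xx_\eps$. If $\eps$ is copying, let $\beta=f(\eps)$. Apply Lemma \ref{lem:local}(a) to $t^\Tt_{\beta+1}$ and $q^\Tt_\alpha$, with the word $w_\eps$ and the cut $\lh(E^\Tt_\beta)$. This gives a common cut of $t^\Xx_{\eps+1}$ and $d$ above $\nu^\Xx_\eps$. But the least cut of $t^\Xx_{\eps+1}$ above $\nu^\Xx_\eps$ is $\lh(E^\Xx_\eps)$.
\end{proof}

Call $\xi$ \emph{pending} if $\xi\in C$ and $f(\xi)<\tau$. If the last node $\xi$ of an inflation is pending, then by (b) and (d) the active extender of $\ell_\xi$ is a legal next move. An inflation is \emph{complete} if it has a last node which is not pending. If $\Xx$ is complete and $\infty\in C$, then $\ell_\infty=t^\Tt_\tau w_\infty=t^\Xx_\infty$, and we put
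\[ \pi^{\Tt\Xx}=\sigma_\infty:t^\Tt_\infty\to t^\Xx_\infty. \]
If $\infty\notin C$, we leave $\pi^{\Tt\Xx}$ undefined. In a complete inflation, therefore, $q^\Xx_\xi\leq\ell_\xi\leq t^\Xx_\xi$ for every $\xi\in C$.

\subsection{Strategy condensation}\label{sec:cond}

To use the hypothesis on $\Sigma$, we check that our inflations satisfy the longer definition in \cite[\S3]{fullnorm}. Unwound, that definition calls $\Xx$ a \emph{minimal inflation} of $\Tt$ if there are a set $C$ of nodes containing $0$, a map $f:C\to\tau+1$, and for each $\xi\in C$ intervals $I_\alpha=[\gamma_\alpha,\eta_\alpha]_\Xx$, for $\alpha\leq f(\xi)$, with the following properties.
\begin{enumerate}[label=(M\arabic*)]
\item $\gamma_0=0$, $\gamma_{\alpha+1}=\eta_\alpha+1$ and $\eta_{f(\xi)}=\xi$. The map $\alpha\mapsto\gamma_\alpha$ is increasing and continuous, preserves degrees, and preserves tree order in both directions. If $\chi=\pred^\Tt(\alpha+1)$, then $\pred^\Xx(\gamma_{\alpha+1})\in I_\chi$, and $(\gamma_\chi,\gamma_{\alpha+1}]_\Xx$ drops iff $\Tt$ drops at $\alpha+1$.
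\item For $\zeta\in I_\alpha$ with $\alpha<\tau$, the extenders used inside the intervals, up to $\zeta$, form a word which applies to $q^\Tt_\alpha$ and yields some $Q_\zeta\ins M^\Xx_\zeta$. If $\zeta=\eta_\alpha<\xi$, then $Q_\zeta=\exit(E^\Xx_\zeta)$. If $f(\xi)=\tau$, then $(\gamma_\tau,\xi]_\Xx$ does not drop.
\item $C$ meets each $[0,\zeta]_\Xx$ in a closed initial segment, on which $f$ is continuous. If $\zeta\in I_\alpha$, then $\zeta\in C$, $f(\zeta)=\alpha$, and the intervals of $\zeta$ are those of $\xi$, cut off at $\zeta$.
\item Let $\eps+1<\lh(\Xx)$. If $\eps\in C$ and $f(\eps)<\tau$, then $\exit(E^\Xx_\eps)\ins Q_\eps$. In case of equality, $\eps+1\in C$, and its intervals are those of $\eps$ followed by $\{\eps+1\}$. In all other cases let $\zeta=\pred^\Xx(\eps+1)$. Then $\eps+1\in C$ iff $\zeta\in C$ and either $f(\zeta)<\tau$ and $Q_\zeta\ins M^{*\Xx}_{\eps+1}$, or $f(\zeta)=\tau$ and $\Xx$ does not drop at $\eps+1$. Its intervals are then those of $\zeta$, with $\eps+1$ added to the last.
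\end{enumerate}
The strategy $\Sigma$ has \emph{minimal inflation condensation} if the following holds. Suppose $\Tt,\Xx$ are via $\Sigma$, and $\Xx$ is a minimal inflation of $\Tt$ of limit length ${\leq\Omega}$. If $b=\Sigma(\Xx)\sub C$ and $f``b$ has limit ordertype, then $f``b=\Sigma(\Tt\rest\sup f``b)$. (The original definition also allows $\Tt$ of limit length, which we do not need.) Fix such a $\Sigma$ for the rest of the paper.

\begin{lem}\label{lem:mic}
Every inflation is a minimal inflation. Consequently, if $\Tt,\Xx$ are via $\Sigma$ and $\Xx$ is an inflation of $\Tt$ of limit length ${\leq\Omega}$, then adding the branch $\Sigma(\Xx)$ gives an inflation of $\Tt$.
\end{lem}
\begin{proof}
Use our $C$ and $f\rest C$, and let $I_\alpha=\{\zeta\in H_\xi\mid f(\zeta)=\alpha\}$. This is an interval starting at the common root $\gamma_\alpha$ of its members. The word in (M2) is $w_\zeta$, so $(Q_\zeta,0)=\ell_\zeta$, and (M2) follows from Lemma \ref{lem:models}(a),(b). Clause (M3) follows from Lemma \ref{lem:hist}(a), with \eqref{eq:fresh} giving closure at fresh limits. For (M4), use \ref{I1} and note that, by \ref{F2}, $E^\Xx_\eps$ applies to $\ell_\zeta$ iff $\ell_\zeta\leq t^{*\Xx}_{\eps+1}$.

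In (M1), tree order is preserved because $f$ maps $[0,\gamma_\alpha]_\Xx\sub H_\xi$ onto $[0,\alpha]_\Tt$. Degrees are given by Lemma \ref{lem:models}(a), and predecessors by Lemma \ref{lem:hist}(c). For drops, let $\zeta=\pred^\Xx(\gamma_{\alpha+1})$. By Lemma \ref{lem:models}(a),(c), the segment $(\gamma_\chi,\gamma_{\alpha+1}]_\Xx$ has no drop iff $w_\zeta$ applies to $t^\Tt_\chi$ and $t^{*\Tt}_{\alpha+1}w_\zeta=t^\Tt_\chi w_\zeta$. By strict monotonicity, this holds iff $t^{*\Tt}_{\alpha+1}=t^\Tt_\chi$.

For the second statement we need \ref{I2} for $b=\Sigma(\Xx)$. This is clear if $f$ is eventually constant on $b$. Otherwise $b$ contains cofinally many fresh nodes, so $b\sub C$, and minimal inflation condensation gives \ref{I2}.
\end{proof}

\begin{lem}[Completion]\label{lem:complete}
Let $\Tt,\Xx$ be via $\Sigma$, with $\tau<\Omega$, and let $\Xx$ be an inflation of $\Tt$ with last node $\xi$. Then $\Xx$ extends by copying steps to a complete inflation $\Xx^+$. Its last node has word $w_\xi$, and belongs to $C$ iff $\xi$ does. If $\xi<\Omega$, then $\Xx^+$ is via $\Sigma$ and has length ${<\Omega}$.
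\end{lem}
\begin{proof}
We may assume that $\xi$ is pending. Let $\alpha=f(\xi)$. Keep using the active extender of the current lift. Each new node $\xi+\iota$ is fresh, with labels $\alpha+\iota$ and $w_\xi$. We stop when $\alpha+\iota=\tau$. If $\xi<\Omega$, we use $\Sigma$ at limits, as Lemma \ref{lem:mic} permits.

Let $\xi=\Omega$. By Lemmas \ref{lem:hist}(c) and \ref{lem:models}(a),(c), the tree order and the drops among the new nodes copy those of $\Tt$ above $\alpha$. So at a limit $\iota$ we can take the branch which copies a tail of $[0,\alpha+\iota)_\Tt$. It has finitely many drops and satisfies \ref{I2}. It remains to check wellfoundedness. The proof of Lemma \ref{lem:models}(a) does not use wellfoundedness of the new model, and shows that this model is $t^\Tt_{\alpha+\iota}w_\Omega$. That is the direct limit of the $t^\Tt_{\alpha+\iota}w_\zeta$ for $\zeta<_\Xx\Omega$. Each of these occurs in the completion of $\Xx\rest(\zeta+1)$, so is wellfounded. Since $\Omega$ has uncountable cofinality, the limit is wellfounded.
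\end{proof}

\section{The factor tree}\label{sec:factor}

\begin{lem}\label{lem:factor}
Let $\Tt$ be via $\Sigma$, of length $\tau+1<\Omega$, with last level $(N,n)$. There is an $(n,\Omega+1)$-strategy $\Sigma_\Tt$ for $N$, and for each $\Uu$ via $\Sigma_\Tt$ of successor length there is a complete inflation $\Xx=\Xx(\Tt,\Uu)$ of $\Tt$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Xx\rest(\Omega+1)$ is via $\Sigma$, and $\lh(\Xx)<\Omega$ if $\lh(\Uu)<\Omega$;
\item $t^\Xx_\infty=t^\Uu_\infty$ and $w_\infty=e^\Uu_{0\infty}$;
\item $\pi^{\Tt\Xx}$ is defined iff $b^\Uu$ does not drop, and then $\pi^{\Tt\Xx}=i^\Uu_{0\infty}$.
\end{enumerate}
\end{lem}
\begin{proof}
As $\Uu$ is played, we build $\Xx_\beta=\Xx(\Tt,\Uu\rest(\beta+1))$, starting with $\Xx_0=\Tt$. The inflationary nodes of $\Xx_\beta$ will be $\langle\eps_\gamma\rangle_{\gamma<\beta}$, in increasing order, with
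\[ E^{\Xx_\beta}_{\eps_\gamma}=E^\Uu_\gamma\quad\text{and}\quad\Xx_\beta\rest(\eps_\gamma+1)=\Xx_\gamma\rest(\eps_\gamma+1). \]
Say that a node $\zeta$ is in \emph{block} $\gamma$ if the inflationary nodes below it have ordertype $\gamma$. Then $\zeta$ is a node of $\Xx_\gamma$, and that tree only copies from $\zeta$ on. So by (b),
\begin{equation}\label{eq:block}
w_\zeta=e^\Uu_{0\gamma},\quad\text{and $\zeta$ is either copying in $\Xx_\gamma$ or last in $\Xx_\gamma$.}
\end{equation}
For each new node of $\Uu$ we first find an inflation $\Xx'$, via $\Sigma$, whose last node carries the word of the new branch of $\Uu$.

\emph{Successor step.} Suppose player I plays $E=E^\Uu_\beta$. Let $\eps=\eps_\beta$ be the least node of $\Xx_\beta$ which is last or satisfies $\lh(E)<\lh(E^{\Xx_\beta}_\eps)$. It is above all earlier $\eps_\gamma$. Since $t^\Uu_\beta$ is the last level of $\Xx_\beta$, coherence shows that $E$ is a legal move after $\Xx_\beta\rest(\eps+1)$. Let $\Xx'$ be the resulting tree. In $\Xx_\beta$, the node $\eps$ is either copying with a longer extender, or last and not pending. So $\Xx'$ satisfies \ref{I1}, and $\eps$ is inflationary in $\Xx'$.

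Let $\zeta=\pred^{\Xx'}(\eps+1)$ be in block $\gamma$. Then
\[ \delta^\Uu_\gamma\leq\delta^{\Xx'}_\zeta\leq\crit(E)<\nu^{\Xx'}_\zeta\leq\nu^\Uu_\gamma. \]
So $\gamma=\pred^\Uu(\beta+1)$, and $w_{\eps+1}=w_\zeta E=e^\Uu_{0,\beta+1}$.

\emph{Limit step.} Let $\beta\leq\Omega$ be a limit. The union of the trees $\Xx_\gamma\rest(\eps_\gamma+1)$, for $\gamma<\beta$, has limit length $\lambda\leq\Omega$, and $\lambda<\Omega$ if $\beta<\Omega$. Add the branch chosen by $\Sigma$ to get $\Xx'$, which is an inflation by Lemma \ref{lem:mic}. The words $w_\zeta$, for $\zeta<_{\Xx'}\lambda$, extend one another. No extender is used twice in $\Uu$, so by \eqref{eq:block} the blocks of these $\zeta$ form a $<_\Uu$-chain. This chain is cofinal in $\beta$. Let $\Sigma_\Tt$ choose the branch it generates. Then $w_\lambda=e^\Uu_{0\beta}$.

In either step, the next tree is the completion of $\Xx'$. We check (b) and (c), which also shows that the new model of $\Uu$ exists and is wellfounded. Let $\xi$ be the last node of $\Xx'$. If $\xi\in C$, then $w_\xi$ applies to $t^\Tt_\tau=(N,n)$, and the result is the last level of the completion. So the new branch of $\Uu$ does not drop, and (b) and (c) hold.

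Suppose $\xi\notin C$, so that $\Xx'$ is already complete. We must show that the new branch of $\Uu$ drops and leads to $t^{\Xx'}_\xi$.

In the successor step, suppose first that $\zeta$ is last in $\Xx_\gamma$. Then $t^{\Xx'}_\zeta=t^\Uu_\gamma$, so both trees form the same ultrapower. If $\zeta\notin C$, then $[0,\gamma]_\Uu$ already drops. If $\zeta\in C$, then $E$ does not apply to $\ell_\zeta=t^\Uu_\gamma$, so $\Uu$ drops at $\beta+1$. Suppose next that $\zeta$ is copying in $\Xx_\gamma$. As $E$ does not apply to $\ell_\zeta$, we have $t^{*\Xx'}_{\eps+1}=(R,k)<\ell_\zeta$ by \ref{F2}. So $R\pins\exit(E^{\Xx_\gamma}_\zeta)$, and hence $R\pins M^\Uu_\gamma$. Since $\rho^R_{k+1}\leq\crit(E)$, the tree $\Uu$ also drops to $(R,k)$.

In the limit step, take $\zeta<_{\Xx'}\lambda$ outside $C$ and beyond the last drop of the branch, say in block $\gamma$. By \eqref{eq:block}, $\zeta$ is last in $\Xx_\gamma$. So $[0,\gamma]_\Uu$ drops and $t^\Uu_\gamma=t^{\Xx'}_\zeta$. No later node of the branch is in $C$, so none is fresh, and $e^{\Xx'}_{\zeta\lambda}=e^\Uu_{\gamma\beta}$. The two branches therefore have the same limit.
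\end{proof}

\section{Stacks of inflations}\label{sec:stacks}

\subsection{Transitivity}

In the next lemma, a superscript $ij$ refers to the pair $(\Xx_i,\Xx_j)$. For a node $\xi$ of $\Xx_2$ we write $\xi'=f^{12}(\xi)$.

\begin{lem}\label{lem:trans}
Let $\Xx_1$ be a complete inflation of $\Xx_0$, and let $\Xx_2$ be a complete inflation of $\Xx_1$. Then $\Xx_2$ is a complete inflation of $\Xx_0$, and for each node $\xi$ of $\Xx_2$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $f^{02}(\xi)=f^{01}(\xi')$, and $w^{02}_\xi\sim_q w^{01}_{\xi'}w^{12}_\xi$, where $q=q^{\Xx_0}_{f^{02}(\xi)}$;
\item $\xi$ is $02$-copying iff $\xi$ is $12$-copying and $\xi'$ is $01$-copying.
\end{enumerate}
Moreover, $\pi^{02}$ is defined iff $\pi^{01}$ and $\pi^{12}$ are, and then $\pi^{02}=\pi^{12}\circ\pi^{01}$.
\end{lem}
\begin{proof}
We first show that (a) at $\xi$ implies (b) and \ref{I1} at $\xi$. Let $\xi\in C^{02}$. By (a), $\xi'\in C^{01}$ and $w^{12}_\xi$ applies to $\ell^{01}_{\xi'}$. That level lies between $q^{\Xx_1}_{\xi'}$ and $t^{\Xx_1}_{\xi'}$. So Lemma \ref{lem:models}(b) gives $\xi\in C^{12}$ and
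\[ q^{\Xx_2}_\xi\ \leq\ \ell^{12}_\xi=q^{\Xx_1}_{\xi'}w^{12}_\xi\ \leq\ \ell^{01}_{\xi'}w^{12}_\xi=\ell^{02}_\xi. \]
This proves \ref{I1}. By strict monotonicity, $q^{\Xx_2}_\xi=\ell^{02}_\xi$ only if $q^{\Xx_2}_\xi=\ell^{12}_\xi$ and $q^{\Xx_1}_{\xi'}=\ell^{01}_{\xi'}$. A pending $\xi'$ is not last in $\Xx_1$, so we get the forward direction of (b). The converse is immediate from (a).

If $\xi\in C^{02}$ is the last node, then $\xi\in C^{12}$ forces $\xi'$ to be last in $\Xx_1$, and $\xi'\in C^{01}$ forces $f^{02}(\xi)$ to be last in $\Xx_0$. So completeness and the statement about $\pi^{02}$ also follow from (a).

We now prove (a) by induction on $\xi$, the case $\xi=0$ being trivial. By (b) at earlier nodes and Lemma \ref{lem:hist}(c), the functions $f^{02}$ and $f^{01}\circ f^{12}$ obey the same recursion at successors. Both are continuous along branches, so they agree at $\xi$. Since $f^{01}$ and $f^{12}$ map branches onto branches, \ref{I2} follows. For the words there are three cases.

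\emph{Case 1: $\xi$ is not $02$-fresh.} Let $\zeta<\xi$ be its $02$-root. Then $\zeta\in C^{02}$, so $\zeta'\in C^{01}$. Also $w^{02}_\xi=w^{02}_\zeta e^{\Xx_2}_{\zeta\xi}$ and $w^{01}_{\xi'}=w^{01}_{\zeta'}e^{\Xx_1}_{\zeta'\xi'}$. If $\xi'\in C^{01}$, then Lemma \ref{lem:square} for $c=\ell^{01}_{\zeta'}$ gives
\[ w^{01}_{\xi'}w^{12}_\xi=w^{01}_{\zeta'}e^{\Xx_1}_{\zeta'\xi'}w^{12}_\xi\ \sim_q\ w^{01}_{\zeta'}w^{12}_\zeta e^{\Xx_2}_{\zeta\xi}\ \sim_q\ w^{02}_\xi. \]

If $\xi'\notin C^{01}$, we must show that $\xi\notin C^{02}$. The first node of $(\zeta',\xi']_{\Xx_1}$ outside $C^{01}$ is a successor. So it is $\eps'+1$ for some $12$-copying $\eps$ with $\eps+1\leq_{\Xx_2}\xi$. Let $\eta=\pred^{\Xx_2}(\eps+1)$, so that $\eta'=\pred^{\Xx_1}(\eps'+1)$. As $E^{\Xx_1}_{\eps'}$ does not apply to $\ell^{01}_{\eta'}$, we have $t^{*\Xx_1}_{\eps'+1}<\ell^{01}_{\eta'}$. If $\eta\in C^{02}$, then monotonicity, Lemma \ref{lem:models} and (a) at $\eta$ give
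\[ t^{*\Xx_2}_{\eps+1}=t^{*\Xx_1}_{\eps'+1}w^{12}_\eta<\ell^{01}_{\eta'}w^{12}_\eta=\ell^{02}_\eta\leq t^{\Xx_2}_\eta, \]
so $E^{\Xx_2}_\eps$ does not apply to $\ell^{02}_\eta$. In any case $\eps+1\notin C^{02}$, and hence $\xi\notin C^{02}$.

\emph{Case 2: $\xi=\eps+1$ is $02$-fresh.} By (b), all three words are the same as at $\eps$. Let $\beta=f^{02}(\eps)$. The two sides of (a) apply to $q^{\Xx_0}_\beta$ with the same map, and $q$ lies over $E^{\Xx_0}_\beta$. Both parts of Lemma \ref{lem:local}, with the cut $\rho(q^{\Xx_0}_\beta)$, give (a).

\emph{Case 3: $\xi$ is a $02$-fresh limit.} There are cofinally many $02$-copying $\eps$ with $\eps+1<_{\Xx_2}\xi$. So by (b), $\xi$ is $12$-fresh and $\xi'$ is $01$-fresh. By \eqref{eq:fresh}, both sides of (a) apply to $q$. For each such $\eps$ we have $\sigma^{02}_\eps=\sigma^{12}_\eps\circ\sigma^{01}_{\eps'}$ by induction. So by Lemma \ref{lem:hist}(b), the two maps agree on $q|\delta^{\Xx_0}_{f^{02}(\xi)}$ and send its height cofinally into $\delta=\delta^{\Xx_2}_\xi$. Both are $\delta$-generated, since $w^{12}_\xi$ maps $\delta^{\Xx_1}_{\xi'}$ into $\delta$. Apply Lemma \ref{lem:local}(b).
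\end{proof}

\subsection{Limits}

\begin{lem}\label{lem:limit}
Let $\eta<\Omega$ be a limit. Let $\langle\Xx_\alpha\rangle_{\alpha<\eta}$ be trees via $\Sigma$ of successor length ${<\Omega}$, each a complete inflation of all earlier ones. Then there is a tree $\Yy$ via $\Sigma$, of length ${<\Omega}$, which is a complete inflation of every $\Xx_\alpha$. For all sufficiently large $\alpha<\beta<\eta$, the maps $\pi^{\Xx_\alpha\Xx_\beta}$ and $\pi^{\Xx_\alpha\Yy}$ are defined. The direct limit under the former is $t^\Yy_\infty$, and the latter are the direct limit maps.
\end{lem}
\begin{proof}
A superscript $\alpha$ refers to the pair $(\Xx_\alpha,\Yy)$. We form the minimal comparison of the $\Xx_\alpha$. If the current last node $\xi$ is pending for some $\alpha$, use the active extender of the least of the pending lifts $\ell^\alpha_\xi\leq t^\Yy_\xi$. Otherwise stop. At limits use $\Sigma$. By Lemmas \ref{lem:models} and \ref{lem:mic}, this produces an inflation of each $\Xx_\alpha$.

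Suppose the construction reaches length $\Omega+1$. To each $\eps+1<_\Yy\Omega$ assign the pair $(\alpha,f^\alpha(\eps+1))$, where $\alpha$ is least such that $\eps$ is $\alpha$-copying. Along the branch, $f^\alpha$ never decreases, and it increases at each $\alpha$-copying step. So this assignment injects a set of size $\Omega$ into $\eta\times\sup_\alpha\lh(\Xx_\alpha)$, contradicting the regularity of $\Omega$. Hence the construction stops before $\Omega$.

By Lemma \ref{lem:trans}(b), each node of $\Yy$ other than the last is $\alpha$-copying for all large $\alpha$. The last node is in $C^\alpha$ for all large $\alpha$. Indeed, if it is not $0$, choose $\eps+1\leq_\Yy\infty$ with no drop in $(\eps+1,\infty]_\Yy$. For large $\alpha$ the node $\eps+1$ is fresh, and Lemma \ref{lem:models}(a),(b) applies.

So for each node $\xi$ and all large $\alpha$, we have $\ell^\alpha_\xi=q^\Yy_\xi$. By Lemma \ref{lem:trans}, for large $\alpha<\beta$ the map $\sigma^\alpha_\xi$ factors through $\sigma^\beta_\xi$. At the last node this says $\pi^{\Xx_\alpha\Yy}=\pi^{\Xx_\beta\Yy}\circ\pi^{\Xx_\alpha\Xx_\beta}$. It remains to prove the following, by induction on $\xi$:
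\begin{quote}
every element of the reduct of $q^\Yy_\xi$ is in the range of $\sigma^\alpha_\xi$ for all large $\alpha$.
\end{quote}
The maps $\sigma^\alpha_\xi$ are $\delta^\Yy_\xi$-generated and their ranges increase. So it suffices to treat an ordinal $\gamma<\delta^\Yy_\xi$. Choose $\eps+1\leq_\Yy\xi$ with $\gamma<\nu^\Yy_\eps$. For large $\alpha$, the node $\eps$ is $\alpha$-copying, and by induction $\gamma=\sigma^\alpha_\eps(\bar\gamma)$ for some $\bar\gamma$. Necessarily $\bar\gamma<\nu^{\Xx_\alpha}_{f^\alpha(\eps)}$. So Lemma \ref{lem:hist}(b) gives $\gamma=\sigma^\alpha_\xi(\bar\gamma)$.
\end{proof}

\section{Normalization of transfinite stacks}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{tm:main}]
At the start of round $\beta$, player II holds a tree $\Xx_\beta$ via $\Sigma$, of successor length ${<\Omega}$, whose last level is that of $\vec\Tt\rest\beta$. She maintains the following for all $\alpha<\beta$.
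\begin{quote}
$\Xx_\beta$ is a complete inflation of $\Xx_\alpha$. The map $\pi^{\Xx_\alpha\Xx_\beta}$ is defined iff the main branch of $\vec\Tt\rest[\alpha,\beta)$ does not drop, and then it is the iteration map of that branch.
\end{quote}
Let $\Xx_0$ be the tree with one node. In round $\beta$ she follows $\Sigma_{\Xx_\beta}$, and afterwards sets $\Xx_{\beta+1}=\Xx(\Xx_\beta,\Tt_\beta)$. Lemmas \ref{lem:factor} and \ref{lem:trans} preserve the conditions. If $\Tt_\beta$ has length $\Omega+1$, the game is over. The last levels still agree and the displayed conditions still hold, but now we only know that $\Xx_{\beta+1}\rest(\Omega+1)$ is via $\Sigma$.

At a limit $\eta<\Omega$, let $\Xx_\eta$ be the tree $\Yy$ of Lemma \ref{lem:limit}. That lemma shows that a tail of the rounds does not drop and that the direct limit is $t^{\Xx_\eta}_\infty$. It gives the displayed conditions for large $\alpha$, and Lemma \ref{lem:trans} extends them to all $\alpha<\eta$. Finally, suppose all $\Omega$ rounds are played. Infinitely many drops, or an illfounded limit, would already appear at a stage below $\Omega$, because $\Omega$ has uncountable cofinality. So we have described a winning strategy $\Sigma^*$.

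Relative to $\Xx_0$ there are no copying nodes, and $w_\xi=e^\Xx_{0\xi}$. So $\Xx(\Xx_0,\Uu)=\Uu$ and $\Sigma_{\Xx_0}=\Sigma$, which is part 1. Also $\pi^{\Xx_0\Xx}$ is defined iff $b^\Xx$ does not drop, and then it equals $i^\Xx_{0\infty}$. So $\Xx=\Xx_\lambda$ satisfies part 2.

For part 3, observe that all the auxiliary trees are obtained from the stack by one deterministic recursion. Each step either asks $\Sigma$ for a branch or is an absolute operation on sets. Run the recursion until the stack ends or first departs from the prescribed branch. There is exactly one such run. If we include its models, maps and satisfaction relations, then its correctness is $\Delta_0$ in $\Sigma$. Saying that some run, or that every run, has a given outcome defines $\Sigma^*$ in a $\Sigma_1$ and in a $\Pi_1$ way, uniformly.

If $\card(M)<\Omega$ and the stack is in $\her_\Omega$, then the run involves fewer than $\Omega$ trees, each of length ${<\Omega}$. Their models are canonically wellordered and have size ${<\Omega}$. By regularity the run is in $\her_\Omega$, and it consults only $\Sigma\rest\her_\Omega$. This gives part 4.
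\end{proof}

\begin{rem}\label{rem:drops}
We finish by examining clause 2(d) for drops in model alone.

\emph{If $b^{\vec\Tt}$ drops in model, then so does $b^\Xx$.} In the proof of Lemma \ref{lem:factor}, a drop in model of $\Uu$ at $\beta+1$ is matched by one at the node $\eps_\beta+1\notin C$. If $\beta+1\in b^\Uu$, that node is in $H_\infty$. No copying step follows it there, so it lies on the main branch.

It remains to see that a drop in model at $\alpha+1\in b^\Tt$ passes to any complete inflation $\Xx$ of $\Tt$. If $f(\infty)<\tau$, then $b^\Xx$ leaves $C$ from a pending node $\zeta$. It does so by dropping below $\ell_\zeta$, which has degree $0$, and so it drops in model. Otherwise $E^\Tt_\alpha$ is copied at some $\eps$ with $\eps+1\in b^\Xx$. Let $\zeta=\pred^\Xx(\eps+1)$ have root $\gamma$. In Lemma \ref{lem:mono}, a proper segment of $S$ is sent to a proper segment of $S'$, as one sees by comparing with the level $(S,0)$. So unless $(\gamma,\zeta]_\Xx$ drops in model, the premouse of $t^{*\Xx}_{\eps+1}=t^{*\Tt}_{\alpha+1}w_\gamma e^\Xx_{\gamma\zeta}$ is a proper segment of $M^\Xx_\zeta$.

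\emph{The converse fails, for every choice of $\Sigma^*$.} The underlying phenomenon is noted in a footnote to the definition of tree pre-embedding in \cite{fullnorm}. Let $m=1$. Let $M$ be passive, with total measures $F,E$ on its sequence such that
\[ \mu=\crit(F)<\lh(F)<\rho_1^M<\crit(E)\quad\text{and}\quad\OR^M=\lh(E)+\mu. \]
For an example, work in a mouse with measures on $\mu<\kappa$, the second indexed at $\theta$. Take the first core of the $\Sigma_1$-hull of $\mu^{++}\cup\{\theta\}$ in the segment of height $\theta+\mu$.

The stack which uses $E$ and then $F$ drops only in degree. Its normalization is determined by its last model. It uses $F$, and then applies the lift of $E$ to $\Ult_0(M,F)$. But $\Ult_0(M,F)$ is a proper segment of $\Ult_1(M,F)$, since its height exceeds the image of $\lh(E)$ by $\mu$ rather than by $i_F(\mu)$. So the normalization drops in model.
\end{rem}

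\end{document}
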